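\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\dive{\operatorname{div}}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\defeq}{\mathrel{:\mkern-0.25mu=}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Conservation laws and the hull of ideal MHD: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{35Q35, 76W05, 76B03}
\keywords{Ideal magnetohydrodynamics, lamination convex hull, magnetic helicity, mean-square magnetic potential}

\begin{abstract}
We give short, self-contained proofs of the theorems of Faraco and Lindberg on subsolutions of ideal MHD. Conservation of mean-square magnetic potential in 2D follows from the Sobolev chain rule, without Hardy spaces. Conservation of magnetic helicity in 3D follows from an identity for a single Fourier mode, without $L^p$ estimates on potentials. The hardest of the theorems, that the 3D hull has non-empty relative interior, is reduced to five applications of one midpoint identity. The argument has no separate cases and gives an explicit neighbourhood of the origin.
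\end{abstract}
\maketitle

\section{Introduction}
Ideal magnetohydrodynamics (MHD) describes an inviscid, incompressible, perfectly conducting fluid. On the torus $\T^n = \R^n/\Z^n$, $n \in \{2,3\}$, the velocity $u$, the magnetic field $b$ and the total pressure $\Pi$ satisfy, in the sense of distributions on $\T^n \times ]0,T[$,
\begin{align}
& \partial_t u + \dive(u \otimes u - b \otimes b) + \nabla \Pi = 0, \label{momentum} \\
& \partial_t b + \dive(b \otimes u - u \otimes b) = 0, \label{induction} \\
& \dive u = \dive b = 0, \label{divergence} \\
& \int_{\T^n} u(x,t) \, dx = \int_{\T^n} b(x,t) \, dx = 0 \qquad \text{a.e. } t. \label{mean}
\end{align}
On $\R^n$ condition \eqref{mean} is omitted.

De Lellis and Sz\'ekelyhidi \cite{DLS} used the framework of Tartar \cite{Tartar} to construct compactly supported solutions of the Euler equations. For MHD this framework replaces \eqref{momentum}--\eqref{induction} by the linear system
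\begin{equation} \label{linear}
\partial_t u + \dive S = 0, \qquad \partial_t b + \dive A = 0,
\end{equation}
with $S$ symmetric and $A$ antisymmetric. We identify $A$ with $a = A_{12}$ in 2D and with $a = (A_{23},A_{31},A_{12})$ in 3D, so that $b \otimes u - u \otimes b$ corresponds to $b \times u$. The nonlinearity is then encoded in the sets
\begin{align*}
K &\defeq \{(u,b,u \otimes u - b \otimes b + \Pi I, b \times u) \colon u,b \in \R^n, \; \Pi \in \R\}, \\
K_{r,s} &\defeq \{(u,b,u \otimes u - b \otimes b + \Pi I, b \times u) \colon \abs{u+b} = r, \; \abs{u-b} = s, \; \abs{\Pi} \le rs\},
\end{align*}
where $r,s > 0$. A \emph{subsolution} is a locally integrable solution $(u,b,S,a)$ of \eqref{divergence}--\eqref{linear} with values a.e.\ in the $\Lambda$-convex hull $K^\Lambda$ (see \S\ref{Tartar section}). Every weak solution gives a subsolution.

Faraco and Lindberg \cite{FL} proved four theorems on subsolutions, extending conservation results of \cite{CKS} and \cite{KL}. We reprove all four, in their order and with their numbering, and we use no result of \cite{FL} or its sequels. Below, $\Psi$ is the stream function (2D) or vector potential (3D) of $b$, normalized as in \S\ref{Background}. We write $C_w([0,T[;L^2)$ for the bounded, weakly continuous maps into $L^2$.

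\begin{thm} \label{2D theorem}
Let $(u,b,S,a)$ be a subsolution on $\T^2 \times ]0,T[$ with $u,b \in L^2(\T^2 \times ]0,T[)$. Then $\int_{\T^2} \abs{\Psi(x,t)}^2 dx$ equals a constant for a.e.\ $t$. If $b \in C_w([0,T[;L^2)$, it does so for every $t \in [0,T[$.
\end{thm}

The proofs in \cite{FL}, \cite[\S 5]{FL2} and \cite[Theorem 2.4]{FLS} combine a regularization with $\mathcal{H}^1$--$\operatorname{BMO}$ duality for Jacobians. Neither is needed. The equation for $\Psi$ already places it in $W^{1,1}$ of space-time, so the ordinary chain rule applies. This device is not ours: it is the elementary case of renormalization \cite{DL}, and Abe \cite{Abe} uses it for the flux function of axisymmetric fields. The analogy with renormalized vorticity is noted in \cite[\S 2.2]{FLS}.

\begin{cor} \label{2D corollary}
If $u,b \in C_w([0,T[;L^2(\T^2;\R^2))$ solve \eqref{induction}--\eqref{mean} and $b \not\equiv 0$, then $\inf_{t \in [0,T[} \int_{\T^2} \abs{b(x,t)}^2 dx > 0$.
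\end{cor}

In 3D the corresponding invariant is magnetic helicity.

\begin{thm} \label{3D theorem}
Let $(u,b,S,a)$ be a subsolution on $\T^3 \times ]0,T[$ with $b \in L^3(\T^3 \times ]0,T[)$ and $a \in L^{3/2}(\T^3 \times ]0,T[)$. Then $\int_{\T^3} \Psi(x,t) \cdot b(x,t) \, dx$ equals a constant for a.e.\ $t$.
\end{thm}

In \cite{FL} and \cite[Theorem 2.2]{FLS} this is derived from an evolution equation for $\Psi$, which requires an electric scalar potential and Calder\'on--Zygmund estimates. We avoid both by summing the classical helicity balance of the individual Fourier modes. Frequency truncation was used for weak solutions in \cite{KL}.

The third theorem accounts for the longest argument in \cite{FL}. It concerns the set
\[\mathcal{M} \defeq \{(u,b,S,a) \in \R^3 \times \R^3 \times \mathcal{S}^{3 \times 3} \times \R^3 \colon a \cdot b = 0\},\]
where $\mathcal{S}^{3 \times 3}$ denotes the symmetric matrices. Let $\mathcal{U}_{r,s}$ be the interior, relative to $\mathcal{M}$, of the lamination convex hull $K_{r,s}^{lc,\Lambda}$.

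\begin{thm} \label{hull theorem}
In 3D we have $K^\Lambda = \mathcal{M}$, and in particular $\operatorname{int}(K^\Lambda) = \emptyset$. Moreover, $0 \in \mathcal{U}_{r,s}$ for all $r,s > 0$.
\end{thm}

This contains \cite[Theorems 1.4 and 6.3]{FL}; the equality $K^\Lambda = \mathcal{M}$ can also be deduced from those results by scaling. The proof in \cite{FL} classifies the wave cone and builds laminates of order twelve. The closest earlier arguments are those of Faraco, Lindberg and Sz\'ekelyhidi in \cite[Lemmas 6.10--6.14]{FLS} and \cite[\S 3.1]{FLS2}. They enlarge the class of admissible states in stages, each with its own smallness condition: rank-one stresses, symmetric stresses, electric fields when $b \neq 0$, and finally $b = 0$.

Our building blocks come from this line of work. The coplanarity condition of Lemma \ref{splitting lemma} appears in \cite[Lemma 6.6]{FL} and \cite[Lemma 3.1]{FK}. Producing $a - b \times u$ as a cross product of increments is used in \cite{FLS} and \cite{HL}, and reaching the spheres by orthogonal increments in \cite[\S 3]{HL}. The simplification is that the whole deviation of a state from $K$ is decomposed at once, by the algebraic identity \eqref{decomposition}. The laminate is read off from this identity. No intermediate classes of states or chains of constants occur, and since we never divide by $\abs{b}$, the case $b = 0$ needs no separate treatment.

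A \emph{strict subsolution} is a subsolution with values in some $\mathcal{U}_{r,s}$.

\begin{thm} \label{subsolution theorem}
For all $r,s > 0$ there is a smooth, compactly supported strict subsolution on $\R^3 \times \R$ with values in $\mathcal{U}_{r,s}$ and with $u \not\equiv 0$ and $b \not\equiv 0$.
\end{thm}

Exact solutions with compact support were later constructed in \cite{FLS}. We do not determine the normalized hull $K_{r,s}^\Lambda$; see \cite{FK} for bounds on it from both sides.

\section{Background} \label{Background}
Write $\hat{f}_k(t) \defeq \int_{\T^n} f(x,t) e^{-2\pi i k \cdot x} dx$ for $k \in \Z^n$. Let $b \in L^2(\T^n \times ]0,T[;\R^n)$ satisfy \eqref{divergence}--\eqref{mean}, so that $\hat{b}_0 = 0$ and $k \cdot \hat{b}_k = 0$. Define $\Psi$ by $\hat{\Psi}_0 \defeq 0$ and, for $k \neq 0$,
\begin{equation} \label{potential}
\hat{\Psi}_k \defeq \frac{k_2 (\hat{b}_k)_1 - k_1 (\hat{b}_k)_2}{2 \pi i \abs{k}^2} \quad (n = 2), \qquad
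\hat{\Psi}_k \defeq \frac{i k \times \hat{b}_k}{2 \pi \abs{k}^2} \quad (n = 3).
\end{equation}
Then $b = (\partial_2 \Psi, -\partial_1 \Psi)$ in 2D, while $b = \nabla \times \Psi$ and $\dive \Psi = 0$ in 3D. These are the potentials used in \cite{FL}. In both dimensions
\begin{equation} \label{multiplier}
|\hat{\Psi}_k| \le \frac{|\hat{b}_k|}{2 \pi \abs{k}}.
\end{equation}
Hence $\Psi \in L^2_t W^{1,2}_x$, and $b(\cdot,t) \mapsto \Psi(\cdot,t)$ is a compact operator on $L^2(\T^n)$.

\section{The Tartar framework} \label{Tartar section}
As in \cite{FL}, the \emph{wave cone} $\Lambda$ consists of the states $(u,b,S,a)$ for which there are $\xi \in \R^n \setminus \{0\}$ and $c \in \R$ with
\begin{equation} \label{cone}
u \cdot \xi = b \cdot \xi = 0, \qquad S \xi + c u = 0, \qquad A \xi + c b = 0.
\end{equation}
In 3D, $A \xi = \xi \times a$ and $\dive A = \nabla \times a$.

For a set $Y$ of states put $Y^{0,\Lambda} \defeq Y$, and let $Y^{N+1,\Lambda}$ be the union of all segments $[V,W]$ with $V,W \in Y^{N,\Lambda}$ and $V - W \in \Lambda$. The \emph{lamination convex hull} is $Y^{lc,\Lambda} \defeq \bigcup_N Y^{N,\Lambda}$. A real function is \emph{$\Lambda$-convex} if it is convex on every line with direction in $\Lambda$. The \emph{$\Lambda$-convex hull} $Y^\Lambda$ is the set where $f \le 0$ for every $\Lambda$-convex $f$ with $f|_Y \le 0$. Induction on $N$ gives $Y^{lc,\Lambda} \subset Y^\Lambda$.

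The following upper bounds come from \cite{FL} and go back to \cite{Tartar}.

\begin{lem} \label{upper bound}
On $K^\Lambda$ we have $a = b \times u$ in 2D and $a \cdot b = 0$ in 3D.
\end{lem}

\begin{proof}
Let $Q \defeq a - b \times u$ in 2D and $Q \defeq a \cdot b$ in 3D. Then $Q|_K = 0$. It suffices to check that the quadratic part of $Q$ vanishes on $\Lambda$, since then $Q$ and $-Q$ are both $\Lambda$-convex. Assume \eqref{cone}. In 2D, $u$ and $b$ lie on the line $\xi^\perp$, so $b \times u = 0$. In 3D, $\xi \times a = -cb$. If $c \neq 0$, this gives $b \perp a$. If $c = 0$, then $a$ is a multiple of $\xi$, and $\xi \perp b$.
\end{proof}

\section{Proof of Theorem \ref{2D theorem}}
We use the Sobolev chain rule \cite[Lemma 7.5]{GT}: if $f \in W^{1,1}_{loc}$ and $F \in C^1(\R)$ has bounded derivative, then $F(f) \in W^{1,1}_{loc}$ and $D[F(f)] = F'(f) Df$.

\begin{proof}[Proof of Theorem \ref{2D theorem}]
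By Lemma \ref{upper bound}, $a = b \times u = u \cdot \nabla \Psi \in L^1(\T^2 \times ]0,T[)$. The equation for $b$ reads $(\partial_2,-\partial_1)(\partial_t \Psi + a) = 0$. Both $\Psi$ and $u \cdot \nabla \Psi$ have zero spatial mean, the latter because $\dive u = 0$. Therefore
\[\partial_t \Psi = - u \cdot \nabla \Psi,\]
and so $\Psi \in W^{1,1}(\T^2 \times ]0,T[)$. For $F$ as above, the chain rule gives $\partial_t F(\Psi) = - u \cdot \nabla F(\Psi)$. For a.e.\ $t$ we have $F(\Psi(\cdot,t)) \in W^{1,2}(\T^2)$, while $u(\cdot,t) \in L^2$ is divergence-free. Thus, in $\mathcal{D}'(]0,T[)$,
\[\frac{d}{dt} \int_{\T^2} F(\Psi) \, dx = - \int_{\T^2} u \cdot \nabla F(\Psi) \, dx = 0.\]
Take $F(y) = y^2/(1+y^2/m)$, $m \in \N$, and let $m \to \infty$. By monotone convergence, $\int_{\T^2} \abs{\Psi}^2 dx$ is a.e.\ constant. If $b \in C_w([0,T[;L^2)$, compactness of $b \mapsto \Psi$ gives $\Psi \in C([0,T[;L^2)$, and the conclusion holds for every $t$.
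\end{proof}

\begin{proof}[Proof of Corollary \ref{2D corollary}]
The proof above used only \eqref{induction}--\eqref{mean}. Hence $\int_{\T^2} \abs{\Psi}^2 dx$ is constant, and it is positive when $b \not\equiv 0$. By \eqref{multiplier}, $\int_{\T^2} \abs{b}^2 dx \ge 4 \pi^2 \int_{\T^2} \abs{\Psi}^2 dx$ at every time.
\end{proof}

\section{Proof of Theorem \ref{3D theorem}}
Let $\sigma_N$ be the Fej\'er mean in $x$, that is, the Fourier multiplier with symbol $m_N(k) \defeq \prod_{j=1}^3 (1-\abs{k_j}/N)_+$. It is convolution with a non-negative approximate identity, so $\sigma_N b \to b$ in $L^3(\T^3 \times ]0,T[)$ whenever $b$ lies in that space.

\begin{proof}[Proof of Theorem \ref{3D theorem}]
By \eqref{linear}, each $\hat{b}_k$ is absolutely continuous, with $\hat{b}_k' = -2 \pi i k \times \hat{a}_k$. Put $H_k \defeq \hat{\Psi}_k \cdot \overline{\hat{b}_k}$. For $k \neq 0$ the map $\hat{b}_k \mapsto \hat{\Psi}_k$ in \eqref{potential} is Hermitian, and $k \cdot \hat{b}_k = 0$. Hence
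\[H_k' = 2 \operatorname{Re} \big( \hat{\Psi}_k' \cdot \overline{\hat{b}_k} \big)
= 2 \operatorname{Re} \left( \frac{k \times (k \times \hat{a}_k)}{\abs{k}^2} \cdot \overline{\hat{b}_k} \right)
= -2 \operatorname{Re} \big( \hat{a}_k \cdot \overline{\hat{b}_k} \big).\]
For $k = 0$ the first and last expressions both vanish. Summing over finitely many modes,
\[\frac{d}{dt} \sum_k m_N(k) H_k = -2 \int_{\T^3} a \cdot \sigma_N b \, dx.\]
Let $N \to \infty$. Since $\sum_k \abs{H_k} \le \int_{\T^3} \abs{b}^2 dx$, the sum on the left tends to $\int_{\T^3} \Psi \cdot b \, dx$ in $L^1(0,T)$. By H\"older's inequality the right-hand side tends to $-2 \int_{\T^3} a \cdot b \, dx$ in $L^1(0,T)$. This limit is zero by Lemma \ref{upper bound}.
\end{proof}

\begin{rem}
Both conservation laws pass to weak limits, as in \cite[Remark 4.5 and Theorem 5.5]{FL} and \cite[Theorem 2.2]{FLS}. Suppose that the divergence-free, mean-zero fields $b^j$ conserve the relevant quantity and solve $\partial_t b^j + \dive A^j = 0$, with $A^j$ bounded in $L^1$ and $b^j \rightharpoonup b$ in $L^2$ of space-time. For fixed $k$, the sequence $\hat{b}^j_k$ is bounded in $W^{1,1}(0,T)$, so it converges strongly in $L^2(0,T)$. The high modes of $\Psi^j$ are uniformly small by \eqref{multiplier}, and thus $\Psi^j \to \Psi$ in $L^2$. Consequently $\int \abs{\Psi^j}^2 dx$ (in 2D) or $\int \Psi^j \cdot b^j \, dx$ (in 3D) converges in $\mathcal{D}'(]0,T[)$ to the same quantity for $b$, which is therefore a.e.\ constant.
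\end{rem}

\section{Theorems \ref{hull theorem}--\ref{subsolution theorem} and a lower bound on the hull}
From now on $n = 3$, and $\norm{\cdot}$ is the operator norm. We prove the following explicit form of Theorem \ref{hull theorem}.

\begin{thm} \label{explicit theorem}
Every $V = (u,b,S,a) \in \mathcal{M}$ belongs to $K^{3,\Lambda}$. Furthermore, given $\Pi \in \R$, put
\[R \defeq S - u \otimes u + b \otimes b - \Pi I, \qquad e \defeq a - b \times u, \qquad \rho \defeq \norm{R} + \abs{e}.\]
Then $V \in K_{r,s}^{5,\Lambda}$ provided that
\begin{equation} \label{smallness}
\abs{u+b} + 4 \sqrt{\rho} \le r, \qquad \abs{u-b} + 4 \sqrt{\rho} \le s, \qquad \abs{\Pi} + \rho \le rs.
\end{equation}
\end{thm}

\subsection{A splitting lemma}
For $z = (u,b)$ and $D \in \mathcal{S}^{3 \times 3} \times \R^3$ write
\[q(z) \defeq (u \otimes u - b \otimes b, \, b \times u), \qquad [z;D] \defeq (z, q(z) + D).\]
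Thus $K$ consists of the states $[z;(\Pi I,0)]$.

\begin{lem} \label{splitting lemma}
Let $z = (u,b)$ and $w = (v,h)$, and suppose that $b$, $v$ and $h$ lie in a plane through the origin. Then, for every $D$,
\[[z;D + q(w)] = \tfrac{1}{2} [z+w;D] + \tfrac{1}{2} [z-w;D], \qquad [z+w;D] - [z-w;D] \in \Lambda.\]
\end{lem}

\begin{proof}
The identity is the parallelogram law for the quadratic map $q$. The difference equals $2(v,h,\bar{S},\bar{a})$, where
\[\bar{S} = u \otimes v + v \otimes u - b \otimes h - h \otimes b, \qquad \bar{a} = b \times v + h \times u.\]
If $\xi \neq 0$ is normal to the plane, then $\bar{S} \xi = (u \cdot \xi) v$ and $\xi \times \bar{a} = (u \cdot \xi) h$. So \eqref{cone} holds with $c = -u \cdot \xi$.
\end{proof}

We call this \emph{splitting along} $w$. When $v$ and $h$ are linearly dependent, it is allowed at every $z$.

\subsection{Proof of Theorem \ref{explicit theorem}}
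Write $V = [z;(\Pi I + R,e)]$. Since $e \cdot b = 0$, some plane $P$ through the origin contains $b$ and is orthogonal to $e$. Choose $v,h \in P$ with
\[v \perp h, \qquad \abs{v} = \abs{h} = \abs{e}^{1/2}, \qquad h \times v = e.\]
The symmetric matrix $R - v \otimes v + h \otimes h$ has norm at most $\rho$. Let $\lambda_0 \le \lambda_1 \le \lambda_2$ be its eigenvalues and $f_0,f_1,f_2$ corresponding orthonormal eigenvectors. With $p_i \defeq (\lambda_i - \lambda_0)^{1/2} f_i$, the matrix equals $\lambda_0 I + p_1 \otimes p_1 + p_2 \otimes p_2$. Setting $D_0 \defeq ((\Pi + \lambda_0) I,0)$, we obtain
\begin{equation} \label{decomposition}
(\Pi I + R, e) = D_0 + q(v,h) + q(p_1,0) + q(p_2,0).
\end{equation}
Split $V$ along $(v,h)$, which is allowed because $b,v,h \in P$. Split the resulting states along $(p_1,0)$ and then along $(p_2,0)$. By \eqref{decomposition} we arrive at the states
\[[(u',b');D_0] \in K, \qquad (u',b') = (u,b) \pm (v,h) \pm (p_1,0) \pm (p_2,0).\]
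Hence $V \in K^{3,\Lambda}$.

Now assume \eqref{smallness}. By orthogonality, $\abs{v \pm h} \le \sqrt{2 \rho}$ and $\abs{p_1 \pm p_2} \le 2 \sqrt{\rho}$. Thus $\abs{u'+b'} \le r$ and $\abs{u'-b'} \le s$, and also $\abs{\Pi + \lambda_0} \le rs$. For each of the pairs $(u',b')$ choose $g_+ \perp u'+b'$ and $g_- \perp u'-b'$ with
\[4 \abs{g_+}^2 = r^2 - \abs{u'+b'}^2, \qquad 4 \abs{g_-}^2 = s^2 - \abs{u'-b'}^2.\]
Split along $(g_+,g_+)$ and then along $(g_-,-g_-)$. As $q$ vanishes at both of these pairs, $D_0$ is unchanged. The first splitting adds $\pm 2 g_+$ to $u'+b'$ and fixes $u'-b'$. The second adds $\pm 2 g_-$ to $u'-b'$ and fixes $u'+b'$. All the resulting states therefore lie in $K_{r,s}$, and $V \in K_{r,s}^{5,\Lambda}$. \qed

\subsection{Proofs of Theorems \ref{hull theorem} and \ref{subsolution theorem}}

\begin{proof}[Proof of Theorem \ref{hull theorem}]
Theorem \ref{explicit theorem} and Lemma \ref{upper bound} give $\mathcal{M} \subset K^{3,\Lambda} \subset K^\Lambda \subset \mathcal{M}$. As the zero set of a non-zero polynomial, $\mathcal{M}$ has empty interior. With $\Pi = 0$, the quantity $\rho$ is continuous in $V$ and vanishes at the origin. Hence \eqref{smallness} holds in a neighbourhood of the origin, and $0 \in \mathcal{U}_{r,s}$.
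\end{proof}

\begin{rem}
The same reasoning recovers the stronger \cite[Lemma 6.5]{FL}. If $0 \le \tau < 1$, then \eqref{smallness} holds as soon as $\abs{u+b} - \tau r$, $\abs{u-b} - \tau s$, $\abs{\Pi} - \tau^2 rs$ and $\rho$ are all below a positive constant depending only on $\tau$, $r$ and $s$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{subsolution theorem}]
Take $\varphi \in C_c^\infty(\R^3 \times \R)$ with $\varphi \not\equiv 0$ and set
\[b \defeq (\partial_2 \varphi, -\partial_1 \varphi, 0), \quad a \defeq (0,0,-\partial_t \varphi), \quad u \defeq \Delta b, \quad S \defeq -\partial_t \big( Db + (Db)^T \big);\]
the pair $(b,a)$ is a special case of the one in \cite[Lemma 6.4]{FL}. Direct differentiation gives \eqref{divergence} and \eqref{linear}, and clearly $a \cdot b = 0$. Compact support forces $b \not\equiv 0$ and then $\Delta b \not\equiv 0$. After $\varphi$ is multiplied by a small positive constant, all values of $(u,b,S,a)$ lie in $\mathcal{U}_{r,s}$ by Theorem \ref{hull theorem}.
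\end{proof}

\end{document}
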